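\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}_w}
\newcommand{\C}{\mathcal{C}}

\title{Quantum One-Time Pads with Matrix Keys:\\ Perfectly Private One-Round Computation at Subexponential Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evaluating non-Clifford gates on data encrypted with the quantum one-time pad (QOTP) requires corrections that depend on the key. The QOTPH compiler writes these corrections into the submitted circuit, where they can expose the key. Methods from non-local quantum computation hide them perfectly and without further interaction, at a cost exponential in the number or depth of the non-Clifford gates.

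We give a perfectly private one-round compiler that tracks QOTP keys as matrices. Suppose that a circuit on $n$ input qubits has $t$ non-Clifford gates, arranged in $h$ Hadamard-free stages with arbitrary Clifford circuits between them. The compiler evaluates it exactly using $n\,2^{O(\sqrt{th\log(2t/h)})}$ auxiliary qubits in a stabilizer state. The exponent is $o(t)$ whenever $h=o(t)$, compared with $\Theta(t)$ in Speelman's $T$-count bound. A constant number of coherent queries to logspace functions has polynomial cost.

We also evaluate logarithmic-depth circuits with arbitrary rotation angles at polynomial cost. On classical inputs, we evaluate every circuit of $s$ gates at cost $2^{O(s\log\log s/\log s)}$. Both schemes have a small heralded failure probability. The bounds for quantum inputs also hold for the entanglement cost of non-local quantum computation.
\end{abstract}

\section{Introduction}
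\label{sec:intro}

Homomorphic encryption lets a client hand data to a server, have a computation performed on them, and decrypt the answer. For quantum data the natural cipher is the quantum one-time pad, which hides a state from an adversary of unlimited power. Clifford gates carry one pad into another. Other gates leave behind a non-Pauli error that depends on the key, and the server must remove it without learning the key.

Hern\'andez-Bueno, Lage, Higuero and Astorga~\cite{qotph} let the client remove this error at compilation time. Their QOTPH compiler is correct for a broad gate set and needs a single exchange of messages. As they point out, a server that knows the logical circuit may read key bits from the compiled one. We ask what it costs to keep the single exchange and the Pauli decryption while making the server's view independent of the data.

Section~\ref{sec:related} reviews the known answers, and Section~\ref{sec:background} fixes the model. Section~\ref{sec:scheme} presents the compiler and proves it correct. Section~\ref{sec:resources} derives the cost bounds, and Section~\ref{sec:security} proves privacy. Sections~\ref{sec:conclusion} and~\ref{sec:further} conclude. The appendices verify the individual rules.

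\subsection{Contributions and scope}

First, we construct a compiler in which the server's instructions do not depend on the key and the client's message is maximally mixed (Theorems~\ref{thm:correct} and~\ref{thm:private}). Its main rule multiplies two encrypted binary matrices. The descriptions of the keys grow by a factor of at most $7$, whatever the size of the matrices.

Second, we prove our main result, Theorem~\ref{thm:main}: a circuit with $t$ non-Clifford gates in $h$ Hadamard-free stages is evaluated exactly at cost $n\,2^{O(\sqrt{th\log(2t/h)})}$. The stages may have any depth. For a reversible classical circuit acting on a superposition, the cost is $n\,2^{O(\sqrt{t\log t})}$.

Third, we cover the whole QOTPH gate set, including continuous rotations. A circuit of size $s$ and depth $d$ costs $2^{O(d)}(s/\varepsilon)^{O(1)}$ at failure probability $\varepsilon$ (Theorem~\ref{thm:rotations}). For computational-basis inputs, which are those implemented in~\cite{qotph}, every circuit has cost subexponential in its size (Theorem~\ref{thm:classical}).

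The results are asymptotic, the constants are large, and we report no experiments. The client needs a quantum channel and Clifford gates. The circuit is public, and only the data are protected.

\section{Related Work}
\label{sec:related}

Broadbent~\cite{broadbent} obtains perfect privacy with one auxiliary qubit per $T$ gate, but the parties exchange messages throughout the computation. Liang~\cite{liang} removes this interaction by moving a sequence of adaptive quantum measurements into the client's decryption.

Broadbent and Jeffery~\cite{bj} keep the decryption a Pauli operation and send auxiliary states in advance. Their keys are expanded as polynomials, and the number of states is doubly exponential in the $T$-depth. The information-theoretic garbled circuits of Brakerski and Yuen~\cite{by} are also doubly exponential in depth. Polynomial cost is available under computational assumptions~\cite{dss,by}.

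The strongest unconditional bounds we know come from non-local quantum computation, surveyed in~\cite{may}. A non-local protocol whose final messages only determine a Pauli correction yields a one-round delegation scheme, with privacy following from no-signalling. Speelman~\cite{speelman} gave protocols using $O(n2^t)$ EPR pairs for $T$-count $t$, and $O((68n)^d)$ pairs for $T$-depth $d$. Any $n$-qubit unitary can be approximated with $2^{O(n)}$ pairs~\cite{bk}.

Girish, May, Parham and Yuen~\cite{gmpy} refined the depth bound using light cones, which gives an overhead of $2^{O(d)}$ for Clifford+$T$ circuits of depth $d$. For arbitrary gates their overhead is $\log^{O(d)}(s/\varepsilon)$. They ask, in their multiparty model, whether logarithmic depth can be reached at polynomial cost. Folkertsma and Speelman~\cite{fs} use related gadgets to flatten depth-$d$ circuits to constant depth with fanout, at width $\mathrm{poly}(n)2^{O(d^2)}$.

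Better bounds are known for routing a qubit according to a function of \emph{classical} inputs~\cite{cm,abmsv}. Those protocols do not evaluate the function on a superposition.

\subsection{Positioning: the growth of key descriptions}

Our starting point is an idea of Speelman~\cite{speelman}. Each key is described by a program, a gadget applies the correction that the program computes, and the gadget's own errors have programs only a constant factor longer. His programs are garden-hose protocols for single bits. When two $w\times w$ matrices are multiplied bit by bit, this accounting loses a factor of order $w$. A balanced product of $L$ matrices therefore costs $w^{O(\log L)}$.

We replace these programs by straight-line programs over the matrix ring, and the same product then costs $\mathrm{poly}(w,L)$. This lets us use the tree evaluation procedure of Cook and Mertz~\cite{cook}, which underlies the square-root space simulations of Williams~\cite{williams} and Shalunov~\cite{shalunov}. It expresses a circuit with $t$ AND gates as a matrix product with $\log w,\log L=O(\sqrt{t\log t})$. At cost $w^{O(\log L)}$ this representation would save nothing. The classical procedure is theirs; our contribution is its coherent evaluation on encrypted data with polynomial overhead.

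\section{Technical Background}
\label{sec:background}

Logarithms are to base $2$.

\subsection{Quantum One-Time Pad}

A frame $K=(\mathbf j,\mathbf k)\in\FF_2^{2n}$ specifies the Pauli operator $P_K=\bigotimes_iX^{j_i}Z^{k_i}$. For any state $\rho$ of $n$ qubits and a reference system $E$,
\begin{equation}
\mathbb E_K\,P_K\rho P_K^\dagger=2^{-n}I\otimes\rho_E
\label{eq:qotp}
\end{equation}
when $K$ is uniform~\cite{amtw}. A Clifford gate changes the frame by a public $\FF_2$-linear map. In particular, CNOT gives $j_{\rm target}\gets j_{\rm target}+j_{\rm control}$ and $k_{\rm control}\gets k_{\rm control}+k_{\rm target}$.

\subsection{One-round schemes}

Let $\C$ be a public circuit with $n\ge1$ input qubits. It may use ancillas in publicly known states, which the server prepares with key zero. A \emph{one-round scheme of cost $N$} has three steps.
\begin{enumerate}
\item The client sends the padded input and $N$ auxiliary qubits. These are in a stabilizer state determined by the client's random choices.
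\item The server follows instructions that depend only on $\C$. It returns the output qubits and its measurement outcomes.
\item The client computes a frame classically and removes it.
\end{enumerate}
The scheme is \emph{exact} if it implements $\C$ for all random choices and outcomes. It is \emph{$\varepsilon$-heralded} if the decrypted output indicates success or failure, the failure probability is at most $\varepsilon$ and independent of the input, and success implies that $\C$ was implemented exactly. It is \emph{perfectly private} if the client's message is maximally mixed and uncorrelated with $E$.

\subsection{Matrix programs}

Let $\M$ be the ring of $w\times w$ matrices over $\FF_2$. A \emph{matrix program} of width $w$ and length $L$ for a function $\varphi$ between bit strings is an identity
\begin{equation}
\varphi(x)=\Lambda\bigl(x,\,M_1(x)M_2(x)\cdots M_L(x)\bigr),
\label{eq:mp}
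\end{equation}
where the maps $M_\ell$ take values in $\M$, and $\Lambda$ and all $M_\ell$ are $\FF_2$-affine. We pad with identity matrices so that $L\ge2$ is a power of two. The \emph{oracle} for $\varphi$ is $O_\varphi\ket{x,y}=\ket{x,y+\varphi(x)}$.

Functions whose output bits are computable in logspace, or more generally in $\oplus\mathsf L$, have programs of polynomial width and length. One takes the transition matrices of the configuration graphs, with one diagonal block per output bit. For general circuits we use the following form of the results of~\cite{cook,williams,shalunov}. Because we need XOR gates to be free, we prove it in Appendix~\ref{app:cm}.

\begin{lemma}
\label{lem:cm}
A function computed by a Boolean circuit with $t\ge1$ two-input AND gates and any number of XOR and NOT gates has a matrix program with $w,L\le2^{O(\sqrt{t\log 2t})}$.
\end{lemma}

\section{Proposed Matrix-Key Scheme}
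\label{sec:scheme}

\subsection{Foundations of matrix keys}

A \emph{register} consists of $w^2$ qubits, with basis $\{\ket x:x\in\M\}$. Put $\chi(x)=(-1)^{\operatorname{tr}x}$. For $j,k\in\M$ define
\[
X^j\ket x=\ket{x+j},\qquad Z^k\ket x=\chi(kx)\ket x .
\]
Then $X^jZ^k$ is an ordinary QOTP whose key bits are the entries of $j$ and $k$. We use the gates
\[
F\ket x=|\M|^{-1/2}\sum_y\chi(xy)\ket y,\qquad
\Gamma\ket{x_1,x_2,x_3}=\chi(x_1x_2x_3)\ket{x_1,x_2,x_3}.
\]
The gate $F$ is a layer of Hadamards followed by transposition. It satisfies $F^2=I$ and $FX^j=Z^jF$, so it exchanges the two keys. Conjugating $\Gamma$ by $F$ on the third register gives
\[
\mathrm{MUL}\ket{x_1,x_2,x_3}=\ket{x_1,x_2,x_3+x_1x_2}.
\]
For $w=1$ these three gates are $H$, CCZ and Toffoli.

During evaluation, a key depends both on the client's secrets and on the server's outcomes. We call a quantity \emph{public} if the server can compute it from $\C$ and the outcomes obtained so far.

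A \emph{key program} of length $m$ over $\M$ consists of a list of client secrets $a_1,\dots,a_m\in\M$, with repetitions allowed, and public coefficients $q_i,r_{il}\in\M$. Its \emph{nodes} $\tau_i$ are defined by
\begin{equation}
\tau_i=a_i\sigma_i,\qquad \sigma_i=q_i+\sum_{l<i}r_{il}\tau_l .
\label{eq:program}
\end{equation}
An \emph{output} is any matrix $p_0+\sum_ip_i\tau_i$ with public $p_i\in\M$. A key \emph{has length $m$} if it is given as an output of a program of length at most $m$. Programs with $w=1$ are called \emph{scalar}.

In every construction below, the circuit alone determines which secret occupies which position of a list. Outcomes affect only the coefficients. This is what allows the client to prepare its message in advance.

\begin{lemma}
\label{lem:closure}
Key programs have the following properties.
\begin{enumerate}
\item[(i)] If $j$ and $j'$ have lengths $m$ and $m'$, then $j+j'$ and $jj'$ have length $m+m'$.
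\item[(ii)] If all entries of $j\in\M$ are outputs of one scalar program of length $D$, then $j$ has length $D$ over $\M$.
\item[(iii)] If $j$ has length $m$ over $\M$, then all its entries are outputs of one scalar program of length $w^3m$.
\end{enumerate}
\end{lemma}

\subsection{Homomorphic gate rules}

The client supplies only one kind of auxiliary state. For a secret $a$ and fresh uniform masks $\alpha,\beta\in\M$, it is the \emph{pair}
\begin{equation}
\ket{a;\alpha,\beta}=|\M|^{-1/2}\sum_{u\in\M}\chi(\alpha u)\ket u\ket{au+\beta}.
\label{eq:pair}
\end{equation}
This state of $2w^2$ qubits is prepared with Hadamard, CNOT and Pauli gates. For fixed $a$, the states with different $(\alpha,\beta)$ form an orthonormal basis. The masks become new client secrets.

\begin{lemma}[Correction gadget]
\label{lem:gadget}
Let $j$ be an output of a program with secrets $a_1,\dots,a_m$. Using Clifford gates, measurements and the pairs $\ket{a_i;\alpha_i,\beta_i}$, the server can apply
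\[
\ket{y,z}\longmapsto\chi(zjy)\,\chi(ey)\,\chi(fz)\ket{y,z}
\]
to two registers, up to a global phase. The outcomes are uniformly distributed, and the matrices $e$ and $f$ each have length $2m$.
\end{lemma}

\begin{lemma}[Multiplication]
\label{lem:mul}
Suppose that the six keys of three registers have length $\mu$. Then $\Gamma$ or $\mathrm{MUL}$ can be evaluated with at most $6w^2\mu$ auxiliary qubits, and the new keys have length $7\mu$.
\end{lemma}

\begin{lemma}[Oracle]
\label{lem:oracle}
Suppose that all bits of the frame are outputs of one scalar program of length $D\ge1$, and that $\varphi$ has a matrix program of width $w$ and length $L$. Put $D'=4w^3L^7D$. Then $O_\varphi$ can be evaluated with at most $6D'$ auxiliary qubits, and all bits of the new frame are outputs of one scalar program of length at most $D'$.
\end{lemma}

Here \emph{evaluating} a gate $G$ has the following meaning. For all secrets and outcomes, the operator $\widetilde G$ applied to the data satisfies
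\begin{equation}
\widetilde G\,P_K=\gamma\,P_{K'}\,G,
\label{eq:local}
\end{equation}
where $K'$ is the new frame and $\gamma$ is a scalar. This is the local identity of~\cite{qotph}, extended to operations that include measurements. Table~\ref{tab:rules} collects the rules. Lemma~\ref{lem:mul} is proved in Section~\ref{sec:cubic}, and Lemmas~\ref{lem:closure}, \ref{lem:gadget} and~\ref{lem:oracle} in Appendix~\ref{app:rules}.

\begin{table}[ht]
\centering
\caption{\bf Gate rules and growth of key programs}
\label{tab:rules}
\medskip
\begin{tabular}{lll}
\hline
Gate & Server operation & Growth factor\\
\hline
$X$, $H$, $F$ & the gate itself & $1$\\
$S$, CNOT & the gate itself & $2$\\
Any Clifford, with one program for the frame & the gate itself & $1$\\
$\Gamma$, MUL & the gate and three gadgets & $7$\\
$O_\varphi$ & a tree of MUL gates & $4w^3L^7$\\
\hline
\end{tabular}
\end{table}

\subsection{Formal correctness of the compiler}

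\begin{theorem}[Correctness and cost]
\label{thm:correct}
The compiler gives an exact one-round scheme in each of the following cases.
\begin{enumerate}
\item[(a)] If $\C$ has depth $d$ and $s$ gates from $\{X,H,S,\mathrm{CNOT},\mathrm{Toffoli}\}$, the cost is $N\le s\,7^d$.
\item[(b)] If $\C$ consists of Clifford gates and of oracles whose matrix programs have widths $w_i$ and lengths $L_i$, the cost is
\[
N\le24\,n\prod_i4w_i^3L_i^7 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix the secrets and the outcomes. Suppose that $\widetilde G_\ell\cdots\widetilde G_1P_{K_0}$ is a scalar multiple of $P_{K_\ell}G_\ell\cdots G_1$. Multiplying by $\widetilde G_{\ell+1}$ and using Eq.~\eqref{eq:local} gives the same statement for $\ell+1$. By induction, removing the final frame leaves a scalar multiple of $\C$. The client can compute this frame from its secrets and the returned outcomes, so the scheme is exact.

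For (a), take $w=1$ and keep a separate program for each key bit. Initially every key has length $1$. By Lemmas~\ref{lem:closure}(i) and~\ref{lem:mul}, every key has length $7^\ell$ after $\ell$ layers. Each Toffoli gate therefore uses at most $6\cdot7^{d-1}$ auxiliary qubits.

For (b), keep one scalar program for the whole frame. Its initial length is $D_0=2n$, with one node per key bit. Clifford gates change only the output coefficients. By Lemma~\ref{lem:oracle}, the length after the $i$th oracle is at most $D_i=4w_i^3L_i^7D_{i-1}$, and that oracle uses at most $6D_i$ auxiliary qubits. The $D_i$ at least double at each step, so the total is at most $12$ times the last of them.
\end{proof}

\subsection{Key propagation through the cubic gate}
\label{sec:cubic}

\begin{proof}[Proof of Lemma~\ref{lem:mul}]
Since $F$ only exchanges keys, it suffices to treat $\Gamma$. Let register $i$ have keys $(j_i,k_i)$, with indices taken modulo $3$. The operator $P_K\Gamma P_K^\dagger$ is diagonal. By cyclicity of the trace, its entry at $\ket{x_1,x_2,x_3}$ is
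\[
\chi\bigl((x_1+j_1)(x_2+j_2)(x_3+j_3)\bigr)
=\chi(j_1j_2j_3)\,\chi(x_1x_2x_3)\prod_{i=1}^3\chi(x_{i-1}j_ix_{i+1})\,\chi(j_{i+1}j_{i+2}x_i).
\]
The server applies $\Gamma$. For each $i$ it then runs the gadget for $j_i$ with $(y,z)=(x_{i+1},x_{i-1})$, which produces errors $e_i,f_i$. Up to a scalar, the total operation is $P_K\Gamma P_K^\dagger$ followed by a $Z$-type Pauli operator. Comparing the phases shows that Eq.~\eqref{eq:local} holds with
\begin{equation}
j_i'=j_i,\qquad k_i'=k_i+j_{i+1}j_{i+2}+e_{i-1}+f_{i+1}.
\end{equation}
By Lemmas~\ref{lem:closure}(i) and~\ref{lem:gadget}, $k_i'$ has length $\mu+2\mu+2\mu+2\mu=7\mu$. The three gadgets consume at most $3\mu$ pairs.
\end{proof}

\subsection{The protocol}

\begin{enumerate}
\item Both parties derive from $\C$ the sequence of gadgets and the positions of the secrets in each.
\item The client samples $K_0$ and pads its input.
\item The client goes through the gadgets in order. For each listed secret $a$ it samples fresh masks and prepares $\ket{a;\alpha,\beta}$. It sends all these pairs together with the padded input.
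\item The server applies the rules of Table~\ref{tab:rules}, updating the public coefficients as it measures. It returns the output and the outcomes.
\item The client evaluates the final key programs and decrypts. If the server has measured the output in the computational basis, decryption is an XOR with the final $X$-mask.
\end{enumerate}
The work of both parties is polynomial in the size of $\C$ and in the stated bound on $N$. The server uses its own outcomes to choose later Clifford gates. By deferred measurement, it can instead run one static circuit, as in~\cite{qotph}, with polynomial overhead.

\section{Resource Analysis}
\label{sec:resources}

All schemes in this section are obtained from Theorem~\ref{thm:correct}. They are perfectly private by Theorem~\ref{thm:private} below.

\subsection{Circuits with Hadamard-free stages}

A \emph{stage} is a circuit of any depth over $\{X,\mathrm{CNOT},S,T,\mathrm{Toffoli}\}$. The gates $T^\dagger$, CZ, CS, CCZ, SWAP and Fredkin each decompose into a constant number of these.

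\begin{theorem}[Main result]
\label{thm:main}
Let $\C=C_hV_h\cdots C_1V_1C_0$, where the $C_i$ are arbitrary Clifford circuits and $V_i$ is a stage with $t_i\ge1$ non-Clifford gates. Put $t=\sum_it_i$. Then $\C$ has an exact, perfectly private one-round scheme of cost
\[
N\le n\,2^{O\left(\sum_i\sqrt{t_i\log 2t_i}\right)}\le n\,2^{O\left(\sqrt{th\log(2t/h)}\right)}.
\]
\end{theorem}

\begin{proof}
We first remove the $T$ gates by phase kickback~\cite{ksv}. The server prepares three ancillas in the state $8^{-1/2}\sum_{v=0}^7e^{-i\pi v/4}\ket v$. Incrementing $v$ modulo $8$ multiplies this state by $e^{i\pi/4}$, so a controlled increment applies $T$ to its control. It takes four Toffoli gates, one CNOT and one clean ancilla. Thus $V_i$ becomes a circuit over $\{X,\mathrm{CNOT},S,\mathrm{Toffoli}\}$ with at most $4t_i$ Toffoli gates.

Such a circuit maps a basis state $\ket x$ to a phase times a basis state $\ket{\pi(x)}$. Let $\varphi(x)$ list, for each Toffoli gate, the product of its two control bits during this run. The function $\varphi$ is computed with at most $4t_i$ AND gates. A Toffoli gate does not change its controls. Running the circuit backwards therefore gives a function $\varphi'$, with the same number of AND gates, such that $\varphi'(\pi(x))=\varphi(x)$.

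We implement $V_i$ in three steps:
\begin{enumerate}
\item Apply $O_\varphi$ to write $\varphi(x)$ into fresh ancillas.
\item Run the stage with each Toffoli gate replaced by a CNOT from the corresponding ancilla. This is a Clifford circuit, and it produces $\ket{\pi(x)}$ with the correct phase.
\item Apply $O_{\varphi'}$, which returns the ancillas to zero.
\end{enumerate}
Now $\C$ consists of Clifford gates and $2h$ oracles. Lemma~\ref{lem:cm} and Theorem~\ref{thm:correct}(b) give the first bound. The second follows from the Cauchy--Schwarz inequality and concavity of the logarithm:
\[
\sum_i\sqrt{t_i\log2t_i}\le\Bigl(t\sum_i\log2t_i\Bigr)^{1/2}\le\sqrt{th\log(2t/h)}.\qedhere
\]
\end{proof}

The exponent is always $O(t)$, and it is $o(t)$ whenever $h=o(t)$. The Deutsch--Jozsa and Simon circuits, with their oracles given as reversible circuits, have $h=1$. For logspace oracles, Theorem~\ref{thm:correct}(b) directly gives a stronger bound.

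\begin{corollary}
\label{cor:logspace}
A circuit made of Clifford gates and a constant number of oracles on polynomially many qubits, with output bits computable in $\oplus\mathsf L$, has an exact, perfectly private one-round scheme of polynomial cost.
\end{corollary}

\subsection{Parametrized rotations}

Every gate on a bounded number of qubits is, up to phase, an exact product of a bounded number of gates $H$, CNOT and $R_z(\theta)$. This covers all gates of~\cite{qotph}. Synthesizing each rotation separately would multiply the depth by a factor that grows with the precision. The next lemma makes this overhead additive.

\begin{lemma}
\label{lem:rotations}
Let $\C$ have depth $d$ and $s$ gates from $\{H,\mathrm{CNOT},R_z(\theta)\}$, and let $0<\varepsilon\le1/2$. There is a circuit over $\{X,H,\mathrm{CNOT},\mathrm{Toffoli}\}$, using public single-qubit ancilla states, that implements $\C$ exactly except for a heralded failure. The failure probability is at most $\varepsilon$ and independent of the input. The circuit has depth $O(J)$ and size $O(sJ^2)$, where $J=O(d+\log(s/\varepsilon))$.
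\end{lemma}

The proof, in Appendix~\ref{app:rotations}, repeats each rotation until it succeeds and lets later gates wait only for their own inputs. Applying Theorem~\ref{thm:correct}(a) to the resulting circuit gives cost $O(sJ^2)\,7^{O(J)}$, and hence the following theorem.

\begin{theorem}
\label{thm:rotations}
Every circuit of depth $d$ with $s$ arbitrary gates of bounded arity has an $\varepsilon$-heralded, perfectly private one-round scheme of cost $2^{O(d)}(s/\varepsilon)^{O(1)}$.
\end{theorem}

\subsection{Computational-basis inputs}

A client with a classical input can send many independently padded copies of it. We count these copies in the cost.

\begin{theorem}
\label{thm:classical}
On classical inputs, every circuit with $s\ge4$ arbitrary gates of bounded arity has an $\varepsilon$-heralded, perfectly private one-round scheme of cost $2^{O(s\log\log s/\log s)}\log(2/\varepsilon)$.
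\end{theorem}

\begin{proof}
We may assume that the gates act on at most two qubits and that no qubit is idle. We use Valiant's depth reduction~\cite{valiant}. Number the gates in topological order with labels of $\kappa=\lceil\log s\rceil$ bits. Classify each of the at most $2s$ wires between gates by the most significant position at which the labels of its endpoints differ. Cut the $r=\lceil\log\kappa\rceil$ smallest of the $\kappa$ classes, which contain $m\le2sr/\kappa$ wires. After these $r$ positions are erased from all labels, the labels still increase strictly along every uncut wire. The remaining depth is therefore at most $2^{\kappa-r}\le2s/\kappa$.

For each cut wire, feed half of a fresh Bell pair to the later gate. At the end, measure the other half together with the output of the earlier gate in the Bell basis. This adds constant depth. Projecting all $m$ measured pairs onto $(\ket{00}+\ket{11})/\sqrt2$ gives the operator $2^{-m}\C$. That outcome therefore has probability $4^{-m}$ and yields the exact output.

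Compile the cut circuit by Theorem~\ref{thm:rotations} with failure probability $1/2$, treating the Bell outcomes as further encrypted outputs. One copy costs $2^{O(s/\log s)}$ and succeeds with probability at least $4^{-m}/2$. The client sends $\lceil2\cdot4^m\ln(1/\varepsilon)\rceil$ independent copies in one message, decrypts the replies, and keeps the first success.
\end{proof}

\subsection{Comparative analysis and discussion}

In non-local quantum computation, Alice and Bob each hold part of the input and must obtain their parts of the output. They share EPR pairs and may exchange one simultaneous round of messages.

\begin{corollary}
\label{cor:nlqc}
The circuits in Theorems~\ref{thm:correct} and~\ref{thm:main} and Corollary~\ref{cor:logspace} can be implemented non-locally and exactly with $N+O(n)$ EPR pairs, where $N$ is the stated cost and $n$ bounds the numbers of input and output qubits. The same holds for Theorem~\ref{thm:rotations} with error $\varepsilon$.
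\end{corollary}

\begin{proof}
Alice teleports her input to Bob and keeps the outcomes as its key. Bob's input has key zero. For each auxiliary pair in turn, Alice measures her halves of $2w^2$ EPR pairs in the basis $\{\ket{a;\alpha,\beta}\}_{\alpha,\beta}$, where $a$ is determined by her earlier outcomes. The basis is real, so Bob's halves collapse to the same state, with uniform masks. Bob acts as the server and teleports Alice's output qubits back. None of these measurements requires communication. One simultaneous exchange of outcomes then determines all Pauli corrections.
\end{proof}

Some error is unavoidable for general angles, because the controlled phase $\mathrm{diag}(1,1,1,e^{i\theta})$ has no exact finite-dimensional non-local protocol when $e^{i\theta}$ is transcendental~\cite{fgms}.

\begin{table}[ht]
\centering
\caption{\bf Best earlier bounds known to us, and the bounds proved here}
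\label{tab:compare}
\medskip
\begin{tabular}{lll}
\hline
Circuit & Earlier methods & This work\\
\hline
$t$ non-Clifford gates in $h$ stages & $n\,2^{O(t)}$~\cite{speelman} & $n\,2^{O(\sqrt{th\log(2t/h)})}$\\
Oracle for a Boolean circuit of size $s$ & $2^{O(s/\log s)}$~\cite{pv,gmpy} & $2^{O(\sqrt{s\log s})}$\\
Oracle for a function in $\oplus\mathsf L$ & $n^{O(\log n)}$~\cite{speelman} & $n^{O(1)}$\\
Any gates, depth $O(\log s)$, $\varepsilon=1/\mathrm{poly}(s)$ & $s^{O(\log\log s)}$~\cite{gmpy} & $s^{O(1)}$\\
Any $s$ gates, classical input, constant $\varepsilon$ & $2^{O(s)}$ & $2^{O(s\log\log s/\log s)}$\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab:compare} summarizes the comparison. In its second row, the earlier bound combines the depth reduction of Paterson and Valiant with the light-cone protocol. In its last row, $2^{O(s)}$ is also the cost of direct classical simulation.

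For constant $h$, Theorem~\ref{thm:main} also improves on the generic bound $2^{O(n)}$ whenever $t=o(n^2/\log n)$. For $h=\Theta(t)$ it gives no improvement over~\cite{speelman}.

\section{Security Analysis}
\label{sec:security}

\begin{theorem}[Perfect privacy]
\label{thm:private}
For any joint state $\rho$ of the input and a reference system $E$, the client's message and $E$ are in the state $2^{-(n+N)}I\otimes\rho_E$.
\end{theorem}

\begin{proof}
List the auxiliary pairs in order of use. By construction, the secret $a$ in a pair is a function of $K_0$ and of the masks of earlier pairs. The masks of the last pair therefore occur nowhere else in the message. Fix all other random choices and average over these two masks. Since the states in Eq.~\eqref{eq:pair} form an orthonormal basis for fixed $a$, the last pair becomes maximally mixed, independently of $a$.

The masks of the preceding pair now occur nowhere else, and we can repeat the argument. Once every pair has been averaged, $K_0$ occurs only in the pad, and Eq.~\eqref{eq:qotp} completes the proof.
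\end{proof}

The client sends nothing further, so the theorem applies to a server that is computationally unbounded, knows the circuit and deviates arbitrarily. It gives no integrity guarantee, and it assumes that the client does not disclose the decrypted result. The scheme is not compact, since the work of decryption grows with the circuit. It is therefore consistent with the limits on information-theoretic homomorphic encryption in~\cite{ypf}.

\subsection{Key inference without auxiliary states}

No other choice of QOTPH-type rules could give the same guarantee. For a unitary $U$, let $\mathcal G_U$ be the subspace of frames $K$ for which $UP_KU^\dagger$ is a Pauli operator up to phase. Its codimension is the unitary stabilizer nullity of Jiang and Wang~\cite{jw}.

\begin{proposition}
Suppose that the server knows $U$ and receives the description of a unitary $\widetilde U$ satisfying $\widetilde UP_K\propto P_{K'}U$ for some frame $K'$. Then this information determines $K$ modulo $\mathcal G_U$.
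\end{proposition}

\begin{proof}
If $K_1$ and $K_2$ are both consistent with $\widetilde U$, then $P_{K_1'}UP_{K_1}\propto P_{K_2'}UP_{K_2}$. Hence $UP_{K_1+K_2}U^\dagger\propto P_{K_1'+K_2'}$, and $K_1+K_2\in\mathcal G_U$.
\end{proof}

For $U=T^{\otimes n}$, the subspace $\mathcal G_U$ contains only $Z$-masks. Any such compiler then reveals the whole $X$-mask, and with it any computational-basis input.

\section{Conclusion}
\label{sec:conclusion}

Tracking QOTP keys over a matrix ring lets a server evaluate a matrix program on encrypted superpositions with polynomial overhead, in one round and with perfect privacy. A Hadamard-free stage with $t$ non-Clifford gates then contributes $O(\sqrt{t\log t})$ to the exponent of the cost, in place of $O(t)$. The same compiler handles arbitrary rotations in logarithmic depth at polynomial cost, and all circuits on classical inputs at subexponential cost.

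\section{Further Work}
\label{sec:further}

First, we do not obtain cost $n\,2^{o(t)}$ for all circuits on quantum inputs. Each return from matrix keys to scalar keys costs a power of $w$, and our construction pays it after every oracle.

Second, polynomial cost for all polynomial-size circuits remains open, even with a single stage. Any improvement of Lemma~\ref{lem:cm} would carry over through Theorem~\ref{thm:correct}(b).

Finally, it would be useful to add verification of the server's work without adding a round.

\appendix

\section{Verification of the Primitive Rules}
\label{app:rules}

\subsection{Key programs: proof of Lemma~\ref{lem:closure}}

(i) For the sum, concatenate the two programs. For the product, start with the program for $j'$ and append the nodes
\[
\tau_ij'=a_i\Bigl(q_ij'+\sum_{l<i}r_{il}\,\tau_lj'\Bigr),
\]
where $\tau_i$ are the nodes for $j$. These have the form~\eqref{eq:program}, because $q_ij'$ is an output of the first program. Then $jj'=p_0j'+\sum_ip_i\,\tau_ij'$ is an output.

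(ii) Replace every secret and coefficient of the scalar program by its product with the identity matrix. The nodes become $\tau_iI$. By assumption $j=p_0+\sum_i\tau_ip_i$ for public matrices $p_i$, and this equals $p_0+\sum_ip_i(\tau_iI)$.

(iii) For each $i$, introduce the $w^3$ scalar nodes $(a_i)_{bc}(\sigma_i)_{cd}$. Every entry of $\tau_i$ is a sum of these nodes. Every entry of $\sigma_i$ is therefore a public affine function of the nodes with smaller $i$, as required. The entries of $j$ are public affine functions of all the nodes. \qed

\subsection{Correction gadget: proof of Lemma~\ref{lem:gadget}}

Write $j=p_0+\sum_ip_i\tau_i$ with the notation of Eq.~\eqref{eq:program}. Let $u_i,v_i$ denote the values of the two registers of the $i$th pair. The server proceeds as follows.
\begin{enumerate}
\item For each $i$, it adds $q_iy+\sum_{l<i}r_{il}v_l$ to the first register of pair $i$ and measures that register, obtaining $c_i$.
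\item It applies the phase $\chi\bigl(z(p_0y+\sum_ip_iv_i)\bigr)$.
\item For each $i$, it applies $F$ to the second register of pair $i$ and measures it, obtaining $c_i'$.
\end{enumerate}
Step 1 uses CNOT gates and step 2 uses CZ gates, all determined by public coefficients.

Fix a basis state $\ket{y,z}$ and the outcomes. Exactly one term of the auxiliary state survives step 1. It is determined recursively by
\[
u_i=c_i+q_iy+\sum_{l<i}r_{il}v_l,\qquad v_i=a_iu_i+\beta_i .
\]
Let $u_i^0,v_i^0$ be the solution for $y=0$. Induction on $i$ gives
\[
u_i=u_i^0+\sigma_iy,\qquad v_i=v_i^0+\tau_iy .
\]
The state $\ket{y,z}$ is multiplied by
\[
|\M|^{-m}\,\chi\Bigl(\sum_i\alpha_iu_i+\sum_ic_i'v_i+zp_0y+z\sum_ip_iv_i\Bigr)
=\pm|\M|^{-m}\,\chi(zjy)\,\chi(ey)\,\chi(fz),
\]
where the sign does not depend on $y$ or $z$, and
\[
e=\sum_i\alpha_i\sigma_i+\sum_ic_i'\tau_i,\qquad f=\sum_ip_iv_i^0 .
\]
This is the claimed operation, and each outcome has probability $|\M|^{-2m}$.

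A program for $e$ consists of the $m$ nodes $\tau_i$ followed by the $m$ nodes $\alpha_i\sigma_i$. A program for $f$ consists of the $m$ nodes $\beta_iI$ followed by the $m$ nodes
\[
\eta_i=a_i\Bigl(c_i+\sum_{l<i}r_{il}(\eta_l+\beta_l)\Bigr),
\]
since $v_i^0=\eta_i+\beta_i$. Neither list of secrets depends on the outcomes. \qed

\subsection{Oracles: proof of Lemma~\ref{lem:oracle}}

Let $\lambda=\log L$. The server prepares $2L-1$ work registers in the state $\ket0$ with zero keys, one for each vertex of a complete binary tree with $L$ leaves. It evaluates the following circuit on the data $\ket{x,y}$. Steps 1, 3 and 5 consist of NOT and CNOT gates.

\begin{enumerate}
\item \emph{Add $M_\ell(x)$ to leaf $\ell$, for each $\ell$.} The entries of the leaves' $X$-keys are linear in the data keys, so these keys have length $D$ by Lemma~\ref{lem:closure}(ii). The $Z$-keys of the leaves are zero, so the data keys do not change.

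\item \emph{Moving up the tree, use MUL to add to each vertex the ordered product of its children.} This takes $\lambda$ layers of disjoint gates. By Lemma~\ref{lem:mul}, all work keys then have length $7^\lambda D$.

\item \emph{Add $\Lambda(x,\mathrm{root})$ to $y$.} By Eq.~\eqref{eq:mp}, this adds $\varphi(x)$. The data keys change by linear functions of the data keys and of the root's $X$-key. The root's $Z$-key changes by a linear function of the original $Z$-keys of $y$. By Lemma~\ref{lem:closure}(i) and (ii), all work keys have length $2\cdot7^\lambda D$.

\item \emph{Repeat the gates of step 2 in reverse order.} All work keys now have length $2\cdot49^\lambda D\le2L^6D$.

\item \emph{Repeat step 1.} The $Z$-keys of $x$ change by linear functions of the leaves' $Z$-keys.
\end{enumerate}

Every work register now has logical value $0$. For fixed secrets and outcomes it is in a basis state, and it can be discarded.

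The new data keys are linear in the old data keys and in the entries of $L+1$ matrices, namely the root's $X$-key in step 3 and the leaves' $Z$-keys in step 5. By Lemma~\ref{lem:closure}(iii) and concatenation, they are outputs of one scalar program of length at most
\[
D+(L+1)\,w^3\cdot2L^6D\le4w^3L^7D=D'.
\]
There are fewer than $2L$ multiplications, each using at most $12w^2L^6D$ auxiliary qubits. The total is at most $24w^2L^7D\le6D'$. \qed

\section{Matrix Programs for Boolean Circuits}
\label{app:cm}

We prove Lemma~\ref{lem:cm} using the procedure of Cook and Mertz~\cite{cook}, with several bits packed into each field element as in~\cite{goldreich,williams}.

\paragraph{Blocks.} Put $b=\lceil\sqrt{t\log2t}\rceil$. Divide the AND gates, in topological order, into $B=\lceil t/b\rceil$ blocks of at most $b$ gates. Each input of a gate in block $i$ is a sum of two parts. The external part is affine in $x$ and in the AND outputs of earlier blocks. The internal part is linear in earlier AND outputs of block $i$.

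Collect the external parts in a vector $u_i\in\FF_2^{2b}$. The AND outputs of block $i$ are then a function $G_i(u_i)$, and
\begin{equation}
u_i=A_i(x)+\sum_{l<i}\psi_{il}(u_l)
\label{eq:blocks}
\end{equation}
for an affine map $A_i$ and functions $\psi_{il}:\FF_2^{2b}\to\FF_2^{2b}$. The circuit's output is affine in $x$ and the $G_i(u_i)$.

\paragraph{Interpolation.} Let $Q$ be the power of two with $2b\le Q<4b$, and put $m=\lceil2b/\log Q\rceil\le Q$. Embed $\FF_2^{2b}$ linearly in $\FF_Q^m$, and regard this as a subset of $\mathbb K^m$, where $\mathbb K=\FF_{Q^2}$. By interpolation on $\FF_Q^m$, every function $\psi:\FF_2^{2b}\to\FF_2^{2b}$ extends to a polynomial map $\hat\psi:\mathbb K^m\to\mathbb K^m$ of total degree at most $m(Q-1)<Q^2-1$.

The sum $\sum_{\zeta\in\mathbb K^*}\zeta^k$ equals $1$ for $k=0$ and vanishes for $0<k<Q^2-1$. Hence, for all $r\in\mathbb K^m$ and $u\in\FF_2^{2b}$,
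\begin{equation}
\sum_{\zeta\in\mathbb K^*}\hat\psi(\zeta r+u)=\psi(u).
\label{eq:interpolation}
\end{equation}

\paragraph{Recursion.} We construct a procedure $\mathrm{Add}(i,\psi)$ on two variables $r,r'\in\mathbb K^m$. Whatever their initial values, it adds $\psi(u_i)$ to $r'$ and restores $r$. For each $\zeta\in\mathbb K^*$ it executes
\[
r\gets\zeta r;\qquad r\gets r+u_i;\qquad r'\gets r'+\hat\psi(r);\qquad r\gets r+u_i;\qquad r\gets\zeta^{-1}r .
\]
The step $r\gets r+u_i$ follows Eq.~\eqref{eq:blocks}. It adds the $2b$ bits of $A_i(x)$ one at a time. It then calls $\mathrm{Add}(l,\psi_{il})$ for every $l<i$, with the roles of $r$ and $r'$ exchanged. Correctness follows from Eq.~\eqref{eq:interpolation} by induction on $i$.

The number $\ell_i$ of elementary instructions satisfies $\ell_i\le Q^2\bigl(3+4b+2\sum_{l<i}\ell_l\bigr)$. The expression in parentheses grows by a factor of at most $1+2Q^2$ from one $i$ to the next, so $\ell_i\le7b(1+2Q^2)^B$.

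\paragraph{Matrices.} Each instruction permutes the $Q^{4m}\le2^{8b}Q^4$ values of $(r,r')$. It is either a fixed permutation, or a fixed permutation $\Pi$ applied when an affine bit $a(x)$ equals $1$. In the second case its matrix is $I+a(x)(I+\Pi)$, which is affine in $x$.

Started from $(0,0)$, the procedure $\mathrm{Add}(i,G_i)$ ends in $(0,G_i(u_i))$. Each bit of $G_i(u_i)$ is therefore a sum of entries in one column of the product of the instruction matrices. Place the $B$ procedures in diagonal blocks and pad them with identities. This gives a matrix program with
\[
w\le B\,2^{8b}Q^4,\qquad L\le14b\,(1+2Q^2)^B .
\]
Both $\log w$ and $\log L$ are $O(b+B\log2b)=O(\sqrt{t\log2t})$. \qed

\section{Removal of Continuous Rotations}
\label{app:rotations}

We prove Lemma~\ref{lem:rotations} using the angle-doubling method of Vidal, Masanes and Cirac~\cite{vmc}. Apply a CNOT from a data qubit to an ancilla $\ket{+_\theta}=(\ket0+e^{i\theta}\ket1)/\sqrt2$, and read the ancilla. Up to phase, the readings $0$ and $1$ apply $R_z(\theta)$ and $R_z(-\theta)$ respectively. Each has probability $1/2$, independently of the data. After $k$ failures with angles $\theta,2\theta,\dots,2^{k-1}\theta$, a success with angle $2^k\theta$ completes $R_z(\theta)$.

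\paragraph{The network.} Put $u=\lceil2\log(s4^d/\varepsilon)\rceil$ and $J=d+2u$. A \emph{cell} consists of a data qubit and a flag qubit that records whether the cell is occupied. Assign a cell to each wire of $\C$. Initially only the input cells are occupied. The network obeys the following rules.
\begin{itemize}
\item For a gate $H$ or CNOT: if all its input cells are occupied, apply the gate and move the qubits to its output cells.
\item For a gate $R_z(\theta)$, let $A_0$ and $B_0$ be its input and output cells. Add cells $A_1,\dots,A_J$ and $B_1,\dots,B_{J-1}$, and ancillas $\ket{+_{2^k\theta}}$ for $0\le k<J$. If $A_k$ is occupied and $k<J$, make an attempt with ancilla $k$. Move the qubit to $B_k$ on success and to $A_{k+1}$ on failure.
\item If $B_k$ is occupied and $k\ge1$, move its qubit to $B_{k-1}$.
\end{itemize}
Each cell is entered at most once, so the target of a move is always empty.

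\paragraph{The circuit.} To implement a rule, write its conditions into fresh qubits and use them to control CNOT and SWAP gates. A conditional $H$ is a controlled swap with a fresh scratch qubit, an $H$ on the scratch qubit, and a second controlled swap. The success and failure conditions of an attempt include the condition that the attempt took place, so unused ancillas are not disturbed.

Each rule thus has constant size, and each qubit takes part in a bounded number of rules. A \emph{sweep}, which executes every rule once, can therefore be scheduled in constant depth. There are $O(sJ)$ rules. We run $J$ sweeps, return the output cells and discard everything else. The run succeeds if all output flags equal $1$.

\paragraph{Analysis.} Once written, the condition qubits serve only as controls and are then discarded. We may therefore treat them as measured. All flags are then classical, the attempts have independent fair outcomes, and the scratch qubits are unentangled with the data. On success the output is exactly that of $\C$.

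Assign to each rotation $g$ an infinite sequence of fair outcomes, and let $k_g$ be the number of failures before the first success. For the other gates put $k_g=0$. Provided that $k_g<J$, gate $g$ finishes within $2k_g+1$ sweeps after all its inputs have arrived. A directed path contains at most $d$ gates, so the run succeeds if $\sum_gk_g\le u$ along every directed path of $\C$.

For a rotation, $\mathbb E\,(3/2)^{k_g}=\sum_{k\ge0}2^{-k-1}(3/2)^k=2$. By independence and Markov's inequality, a fixed path violates the condition with probability at most $2^d(2/3)^u$. There are at most $s2^d$ paths. Since $(2/3)^2<1/2$, the failure probability is at most $s4^d(2/3)^u\le\varepsilon$. It depends only on the fair outcomes and not on the input. \qed

\end{document}
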